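\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dol}{\operatorname{Dol}}
\newcommand{\Gab}{\operatorname{Gab}}
\newcommand{\Orb}{\operatorname{Or}}
\newcommand{\uz}{\underline{0}}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title[A uniform proof of a strange duality]{A uniform proof of the strange duality between the quadrangle complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
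\begin{abstract}
Ebeling and Takahashi gave equations for the eight virtual quadrangle complete intersection singularities and proved a strange duality between them. We give a simpler proof. A monomial substitution brings all eight to the same shape. It identifies the Dolgachev numbers with the resolution cycle of the cusp which defines the Gabrielov numbers, and it also yields the monodromy zeta functions.
\end{abstract}
\maketitle

\section*{Introduction}

The strange duality of V.~I.~Arnold \cite{A} is an involution on the 14 exceptional unimodal singularities which interchanges Dolgachev and Gabrielov numbers. I.~Nakamura \cite{N} related it to the Hirzebruch--Zagier duality of cusp singularities. W.~Ebeling and C.~T.~C.~Wall \cite{EW} extended both the duality and this relation to further singularities; see \cite{E} for a survey. Among these are the \emph{virtual} ($k=-1$) members of the eight series which begin with the quadrangle isolated complete intersection singularities (ICIS) in $\CC^4$. Ebeling and A.~Takahashi \cite{ET2} found polynomial equations for these virtual singularities and defined Dolgachev and Gabrielov numbers from the equations. Their main result is that the duality interchanges these numbers \cite[Theorem~5]{ET2}. They also expressed the monodromy zeta functions through Poincar\'e series on the dual side \cite[Theorem~7]{ET2}.

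In \cite{ET2} the two sets of numbers are computed independently and compared afterwards. The Dolgachev numbers come from listing the exceptional orbits of 16 non-isolated singularities. The Gabrielov numbers come from reductions to normal form, modelled on \cite{ET1} in seven cases and carried out separately in the eighth. The zeta functions are obtained from distinguished bases of thimbles and transformations of Coxeter--Dynkin diagrams.

Here one substitution replaces these three computations. In suitable coordinates $u,v,r$ on the torus of the first equation, the second equation of every virtual singularity is a monomial times
\[ r+u+v-uv. \]
The associated cusp is therefore parametrized by the $(u,v)$-plane, and the square of lines $u=0$, $v=0$, $u=1$, $v=1$ is contracted to the singular point. One local computation, at the point at infinity of such a line, gives both a Dolgachev number and the self-intersection number of the line in the resolution. So the Dolgachev numbers form the resolution cycle of the cusp, and the Gabrielov numbers form the dual cycle. No reduction to normal form and no vanishing cycles are needed. Apart from standard facts, we use only Hartshorne's connectedness theorem, the tautness of cusps and, for the zeta functions, the Libgober--Sperber formula.

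The link with dual cusps is due to \cite{N,EW}. Taking the monomials of an equation as coordinates is a familiar device for Delsarte surfaces \cite{Sh}, and cusps obtained from cycles of curves on rational surfaces were studied by E.~Looijenga \cite{Lo}. Our contribution is the substitution and the direct comparison of the two definitions of \cite{ET2} which it permits.

Section~\ref{sect:virt} recalls the equations and Section~\ref{sect:sub} contains the substitution and the local computation. We apply it to the Dolgachev numbers in Section~\ref{sect:Dol} and, after a review of cusps, to the Gabrielov numbers in Section~\ref{sect:Gab}. Both theorems are proved in Section~\ref{sect:dual}. The second depends on the choice of the first equation, which we make explicit (see Remark~\ref{rem:conv}).

\section{Virtual singularities} \label{sect:virt}

A \emph{virtual singularity} $X$ is one of the eight pairs of polynomials $(h_1,h_2)$ in Table~\ref{TabVirt}; see \cite[Table~7]{ET2}. Its \emph{dual} $\widetilde X$ is defined in \cite[Section~3]{ET2} by transposing a matrix of exponents. This involution interchanges $K^\flat_{1,-1}$ and $L_{1,-1}$ and fixes the other six.

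\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Name & $h_1$ & $h_2=m_1+m_2+m_3+m_4$ & $D_1$ & $D_2$\\
\hline
$J'_{2,-1}$ & $xy-w^2$ & $-x^2z+xw^2+z^2+yw$ & $y$-axis & $x$-axis\\
$K'_{1,-1}$ & $xy-w^2$ & $-x^2w+xw^2+z^2+yz$ & $y$-axis & $x$-axis\\
$K^\flat_{1,-1}$ & $xy-w^2$ & $-x^2w+x^2z+yz+z^2$ & $z$-axis & $h_1=z=0$\\
$L_{1,-1}$ & $xy-zw$ & $-x^2w+xw^2+z^2+yw$ & $x=z=0$ & $x$-axis\\
$L^\sharp_{1,-1}$ & $xy-zw$ & $-x^2w+x^2z+yw+z^2$ & $x=w=0$ & $y=z=0$\\
$M_{1,-1}$ & $xy-w^2$ & $xw+w^2+z^3-yz$ & $y$-axis & $x$-axis\\
$M^\sharp_{1,-1}$ & $xy-zw$ & $-z^2+yz+x^2w+yw$ & $x=z=0$ & $y=w=0$\\
$I_{1,-1}$ & $xy-w^3$ & $-xw+xz+yz+z^2$ & $z$-axis & $h_1=z=0$\\
\hline
\end{tabular}
\medskip
\caption{The virtual singularities. The sets $D_i$ are explained in Section~\ref{sect:Dol}.} \label{TabVirt}
\end{table}

The terms $m_i$ include their signs. They are ordered so that the two weighted homogeneous parts of $h_2$ in \cite[Table~8]{ET2} are
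\[ h_{2,1}=m_1+m_2+m_3, \qquad h_{2,2}=m_2+m_3+m_4. \]
We shall study three surfaces in $\CC^4$:
\[ V_1=\{h_1=h_{2,1}=0\}, \qquad V_2=\{h_1=h_{2,2}=0\}, \qquad X'=\{h_1=h_2-zw=0\}. \]
They are complete intersections, since $h_1$ is irreducible and divides none of the second equations. A point is called \emph{smooth} if the differentials of the two equations are independent there. By Hartshorne's connectedness theorem \cite{H}, a two-dimensional complete intersection germ stays connected when its base point is removed.

\section{A monomial substitution} \label{sect:sub}

Table~\ref{TabSub} assigns to each virtual singularity a map $\Phi:\CC^3\to\CC^4$ and four integers $\alpha_1,\dots,\alpha_4$. Write $(x_1,\dots,x_4)=(x,y,z,w)$, and let $\pm u^{a_j}v^{b_j}r^{c_j}$ be the $j$-th component of $\Phi$. This defines vectors $a,b,c\in\ZZ_{>0}^4$. For $k=1,2,3,4$ respectively, put
\[ (e^k,W^k)=(a,\,b+c),\quad (c,\,b+c),\quad (b,\,a+c),\quad (c,\,a+c), \]
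and let $n^k=\alpha_ke^k-W^k$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|cccc|}
\hline
Name & $(x,y,z,w)=\Phi(u,v,r)$ & $\alpha_1,\alpha_2;\alpha_3,\alpha_4$ & $n^1$ & $n^2$ & $n^3$ & $n^4$\\
\hline
$J'_{2,-1}$ & $-(uvr,\ u^3vr^3,\ u^2vr^3,\ u^2vr^2)$ & $2,2;6,2$ & $\uz201$ & $\uz221$ & $4\uz12$ & $\uz010$\\
$K'_{1,-1}$ & $-(uvr,\ u^3vr,\ u^2vr^2,\ u^2vr)$ & $2,2;4,4$ & $\uz412$ & $\uz010$ & $2\uz01$ & $2\uz41$\\
$K^\flat_{1,-1}$ & $-(uvr,\ uvr^3,\ u^2vr^2,\ uvr^2)$ & $4,2;4,2$ & $2\uz51$ & $\uz211$ & $2\uz01$ & $\uz201$\\
$L_{1,-1}$ & $-(uvr,\ u^3vr^2,\ u^2vr^2,\ u^2vr)$ & $2,2;5,3$ & $\uz312$ & $\uz110$ & $3\uz12$ & $112\uz$\\
$L^\sharp_{1,-1}$ & $-(uvr,\ u^2vr^3,\ u^2vr^2,\ uvr^2)$ & $3,2;5,2$ & $123\uz$ & $\uz211$ & $3\uz12$ & $\uz101$\\
$M_{1,-1}$ & $(-uv^2r,\ -u^3v^2r,\ -uvr,\ u^2v^2r)$ & $3,3;2,4$ & $\uz613$ & $\uz010$ & $20\uz1$ & $2\uz21$\\
$M^\sharp_{1,-1}$ & $(-uvr,\ u^3v^2r,\ u^2v^2r,\ -u^2vr)$ & $2,3;3,4$ & $\uz312$ & $1\uz01$ & $123\uz$ & $2\uz11$\\
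$I_{1,-1}$ & $(u^2v^2r,\ -uvr^2,\ -u^2vr,\ -uvr)$ & $3,3;3,3$ & $3\uz41$ & $\uz311$ & $3\uz01$ & $\uz301$\\
\hline
\end{tabular}
\medskip
\caption{The substitution. The vectors $n^k$ are written as strings of four digits.} \label{TabSub}
\end{table}

We need two properties of these data. The first is checked by multiplying monomials and the second is visible in the table.
\begin{itemize}
\item[(P1)] After the substitution, $h_1=0$ and $(m_1,m_2,m_3,m_4)=zw\cdot(v,-uv,r,u)$.
\item[(P2)] The entries of $n^k$ are non-negative and one of them is $1$. At the underlined position, $n^k$ has the entry $0$ and $e^k$ has the entry $1$.
\end{itemize}

Let $\TT=\{h_1=0\}\cap(\CC^*)^4$. This is a torus with coordinates $x,z,w$. Up to signs, $\Phi:(\CC^*)^3\to\TT$ is a homomorphism of three-dimensional tori. By (P1) it is injective, so it is an isomorphism. In the coordinates $u,v,r$ on $\TT$ we have
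\begin{equation} \label{eq:three}
\frac{h_{2,1}}{zw}=r-(u-1)v,\qquad \frac{h_{2,2}}{zw}=r-u(v-1),\qquad \frac{h_2-zw}{zw}=r-(u-1)(v-1).
\end{equation}
This allows us to treat $S_0:=V_1$ and $S_1:=X'$ together. For $\varepsilon\in\{0,1\}$ consider the polynomial map
\[ \varphi_\varepsilon:\CC^2\to S_\varepsilon,\qquad \varphi_\varepsilon(u,v)=\Phi\bigl(u,v,(u-1)(v-\varepsilon)\bigr). \]
It sends the curve $u(u-1)v(v-\varepsilon)=0$ to the origin. By \eqref{eq:three}, it maps the complement of this curve isomorphically onto $S_\varepsilon\cap\TT$, which consists of smooth points.

\begin{lemma} \label{lem:local}
Let $k\in\{1,2\}$ and put $u=k-1+\xi\eta^{\alpha_k}$, $v=1/\eta$. Then $\varphi_\varepsilon$ extends holomorphically across $\eta=0$, with components
\begin{equation} \label{eq:local}
x_j=\pm\,\xi^{e^k_j}\eta^{n^k_j}\,(1+O(\eta)).
\end{equation}
Each point $(\xi,0)$ with $\xi\neq0$ is mapped to a smooth point of $S_\varepsilon$, and $\varphi_\varepsilon$ is a local isomorphism there.
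\end{lemma}

\begin{proof}
Formula \eqref{eq:local} follows from $x_j=\pm u^{a_j}(u-1)^{c_j}v^{b_j+c_j}(1-\varepsilon\eta)^{c_j}$. By (P2) its exponents are non-negative, and there are indices $i,j$ with
\[ x_i=\pm\xi\,(1+O(\eta)),\qquad x_j=\pm\xi^{e^k_j}\eta\,(1+O(\eta)). \]
Hence $\varphi_\varepsilon^*(dx_i\wedge dx_j)\neq0$ at $(\xi,0)$, and $\varphi_\varepsilon$ is an immersion there. It remains to show that the image point is smooth.

Let $g$ be the second equation of $S_\varepsilon$, and let $\omega$ be the residue of $dx\wedge dy\wedge dz\wedge dw/(h_1g)$ on $S_\varepsilon\cap\TT$. Then $dx_i\wedge dx_j=\pm J\omega$, where $J$ is the Jacobian determinant of $(h_1,g)$ with respect to the other two variables. The residue along $h_1=0$ alone is
\[ \pm\frac{dx\wedge dz\wedge dw}{x\,g}=\pm\frac{zw}{g}\cdot\frac{du\wedge dv\wedge dr}{uvr}, \]
because an isomorphism of tori preserves the logarithmic volume form up to sign. By \eqref{eq:three},
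\[ \varphi_\varepsilon^*\omega=\pm\frac{du\wedge dv}{u(u-1)v(v-\varepsilon)}=\pm(1+O(\eta))\,\frac{d\xi\wedge d\eta}{\xi}. \]
This form is holomorphic at $(\xi,0)$. So the identity $\varphi_\varepsilon^*(dx_i\wedge dx_j)=\pm(J\circ\varphi_\varepsilon)\,\varphi_\varepsilon^*\omega$ holds there by continuity, and it shows that $J\ne0$ at the image point.
\end{proof}

Interchanging $u$ and $v$, we obtain the same statement for $k\in\{3,4\}$ and the surfaces $V_2$ and $X'$, with $v=k-3+\xi\eta^{\alpha_k}$ and $u=1/\eta$.

\section{Dolgachev numbers} \label{sect:Dol}

The equations of $V_1$ and $V_2$ are weighted homogeneous with the weights $b+c$ and $a+c$ respectively. These are the weights of \cite[Table~8]{ET2}. On $\TT$, the corresponding $\CC^*$-actions send $(u,v,r)$ to $(u,\lambda v,\lambda r)$ and to $(\lambda u,v,\lambda r)$.

The complement of $\TT$ in $\{h_1=0\}$ is the surface $\{h_1=zw=0\}$. Its components are coordinate planes and, if $h_1$ does not involve $z$, the surface $\{h_1=z=0\}$. One sees from Table~\ref{TabVirt} that $V_i$ contains at most one of these components. If it contains one, we call it $D_i$; these are the cases (A) and (B) of \cite[Section~5]{ET2}. In the remaining case (C), the table gives a coordinate axis $D_i\subset V_i$ along which $dh_1$ or $dh_{2,i}$ vanishes.

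An orbit in $V_i\setminus\{0\}$ with non-trivial isotropy group is called \emph{principal} if it lies outside $D_i$ in the cases (A) and (B), and outside the singular locus of $V_i$ in case (C).

\begin{definition}
The \emph{Dolgachev numbers} $\Dol(X)$ are the isotropy orders of the principal orbits of $V_1$, followed by those of $V_2$.
\end{definition}

\begin{proposition} \label{prop:Dol}
Each $V_i$ has exactly two principal orbits, and $\Dol(X)=(\alpha_1,\alpha_2;\alpha_3,\alpha_4)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $V_1$. The orbits in $V_1\cap\TT$ are free and are parametrized by $u\in\CC\setminus\{0,1\}$. This parametrization extends to a morphism from $\PP^1$ to the projective curve $(V_1\setminus\{0\})/\CC^*$. Hence the closure $V^\circ$ of $V_1\cap\TT$ is obtained by adding the origin and the orbits $O_1,O_2,O_\infty$ belonging to $u=0,1,\infty$.

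For $k=1,2$, the orbit $O_k$ passes through the image of the point $(\xi,\eta)=(1,0)$ of Lemma~\ref{lem:local}. So it consists of smooth points, and the function $u$ on $V_1\cap\TT$ tends to $k-1$ there. In particular $O_1\neq O_2$. By \eqref{eq:local}, the coordinates which do not vanish on $O_k$ are the $x_j$ with $n^k_j=0$. Their weights are $W^k_j=\alpha_ke^k_j$. By (P2) these have the greatest common divisor $\alpha_k$, which is therefore the isotropy order of $O_k$.

In case (C) we have $V_1=V^\circ$, so the singular axis $D_1$ must be $O_\infty\cup\{0\}$. In the cases (A) and (B), the components of $V_1$ are $V^\circ$ and $D_1$. By connectedness they meet outside the origin. They can only meet in singular points, so $V^\circ\cap D_1=O_\infty\cup\{0\}$. In all cases the principal orbits are $O_1$ and $O_2$.
\end{proof}

\begin{example}
For $K^\flat_{1,-1}$ and $k=1$ we substitute $u=\xi\eta^4$, $v=1/\eta$. The leading terms of $\varphi_\varepsilon$ are $(\xi\eta^2,\xi,-\xi^2\eta^5,-\xi\eta)$. Thus $O_1$ is the punctured $y$-axis, and $y$ has weight $4$.
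\end{example}

\section{Cusp singularities} \label{sect:cusp}

The contents of this section are classical; see \cite{K,N}.

A \emph{cycle} is a finite sequence of integers $\ge2$, not all equal to $2$, taken up to rotation and reflection. Let $2^q$ stand for $q\geq0$ consecutive entries $2$. The \emph{dual cycle} is defined by
\[ (p_1+3,\,2^{q_1},\dots,p_s+3,\,2^{q_s})^\vee=(2^{p_1},\,q_1+3,\dots,2^{p_s},\,q_s+3). \]
This operation is an involution. A \emph{cusp with cycle} $(\beta_1,\dots,\beta_l)$ is a normal surface singularity whose minimal resolution has as exceptional divisor a cycle of rational curves with self-intersection numbers $-\beta_1,\dots,-\beta_l$. (For $l=1$ one takes a nodal curve of self-intersection number $2-\beta_1$.) Cusps are \emph{taut}: two cusps with the same cycle are isomorphic \cite{La}.

\begin{lemma} \label{lem:blow}
Let $(S,0)\subset(\CC^4,0)$ be defined by two equations of order two whose quadratic parts cut out a reduced cycle $E\subset\PP^3$ of rational curves. Let $P_1,E_1,\dots,P_s,E_s$ be its nodes and components in cyclic order. Suppose that $E_i$ has degree $q_i+1$ and that the blow-up of $S$ at $0$ has a point of type $A_{p_i}$ at $P_i$, where $A_0$ means smooth. Then $(S,0)$ is a cusp with cycle $(2^{p_1},q_1+3,\dots,2^{p_s},q_s+3)$.
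\end{lemma}

\begin{proof}
The curve $E$ is the exceptional Cartier divisor of the blow-up, which is therefore smooth at the smooth points of $E$. So $(S,0)$ is an ICIS, hence normal. Near $P_i$ the blow-up is a smoothing $\xi\eta=\tau^{p_i+1}$ of the node $E=\{\tau=0\}$. Resolving it inserts a chain of $p_i$ curves of self-intersection number $-2$ between the two branches, and $E$ pulls back to a reduced cycle $C$. The strict transform of $E_i$ satisfies $C\cdot E_i=-\deg E_i$. Finally $C\cdot E_i=E_i^2+2$, unless $C=E_i$.
\end{proof}

\begin{lemma} \label{lem:model}
If $(\gamma_1,\gamma_3,\gamma_2,\gamma_4)$ is a cycle, then the pair
\begin{equation} \label{eq:model}
(xy-z^{\gamma_1}-w^{\gamma_2},\ x^{\gamma_3}+y^{\gamma_4}-zw)
\end{equation}
defines a cusp with cycle $(\gamma_1,\gamma_3,\gamma_2,\gamma_4)^\vee$.
\end{lemma}

\begin{proof}
Arrange the variables in the cyclic order $z,x,w,y$. Up to the symmetries of this square, $E$ is given by one of
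\[ (xy,zw),\quad (xy-z^2,zw),\quad (xy-z^2-w^2,zw),\quad (xy-z^2,zw-x^2),\quad (xy-z^2-w^2,zw-x^2). \]
These curves are four lines, a conic and two lines, two conics, a twisted cubic and a chord, and a nodal quartic. The nodes are the coordinate points of the variables with exponent $\gamma_i>2$. A component which joins two consecutive nodes and skips $q$ variables has degree $q+1$.

Suppose, say, that $\gamma_4>2$. In the chart $(\tau x,\tau,\tau z,\tau w)$ the blow-up is given by
\[ x=\tau^{\gamma_1-2}z^{\gamma_1}+\tau^{\gamma_2-2}w^{\gamma_2},\qquad zw-\tau^{\gamma_3-2}x^{\gamma_3}=\tau^{\gamma_4-2}. \]
After eliminating $x$, the left-hand side of the second equation is $zw$ modulo $(z,w)^4$. By the Morse lemma with parameter $\tau$, this is a point of type $A_{\gamma_4-3}$. Now apply Lemma~\ref{lem:blow}.
\end{proof}

\section{Gabrielov numbers} \label{sect:Gab}

\begin{definition}
The \emph{Gabrielov numbers} are $\Gab(X)=(\gamma_1,\gamma_2;\gamma_3,\gamma_4)$ if $(X',0)$ is isomorphic to the cusp \eqref{eq:model}, that is, if the two pairs of equations are $\mathcal K$-equivalent.
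\end{definition}

Because of the symmetries of \eqref{eq:model}, a symbol $(\gamma_1,\gamma_2;\gamma_3,\gamma_4)$ is to be read as an unordered pair of unordered pairs. We identify it with the cycle $(\gamma_1,\gamma_3,\gamma_2,\gamma_4)$, and we do the same for the Dolgachev numbers.

For $J'_{2,-1}$, $K'_{1,-1}$ and $K^\flat_{1,-1}$, the definition in \cite[Section~6]{ET2} is stated with
\[ X''=\{xy-w^2-z^2=h_2-zw=0\} \]
in place of $X'$. Lemma~\ref{lem:variant} below shows that this gives the same numbers.

\begin{proposition} \label{prop:Gab}
The germ $(X',0)$ is a cusp with cycle $\Dol(X)$. The Gabrielov numbers exist, are unique, and are given by $\Gab(X)=\Dol(X)^\vee$.
\end{proposition}

\begin{proof}
Let $\Lambda_1,\dots,\Lambda_4\subset\PP^1\times\PP^1$ be the closures of the lines $u=0$, $u=1$, $v=0$, $v=1$. They have self-intersection number $0$ and form a cycle in the order $\Lambda_1,\Lambda_3,\Lambda_2,\Lambda_4$. For each $k$, blow up $\alpha_k$ times in succession the point at infinity of the strict transform of $\Lambda_k$. The strict transforms then form a cycle $C$ with self-intersection numbers $-\alpha_1,-\alpha_3,-\alpha_2,-\alpha_4$. At the point at infinity of the $k$-th curve, the functions $\xi,\eta$ of Lemma~\ref{lem:local} are local coordinates, and $C=\{\xi=0\}$.

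By Lemma~\ref{lem:local}, $\varphi_1$ extends to a holomorphic map $\varphi$ from a neighbourhood of $C$ to $X'$. It satisfies $\varphi^{-1}(0)=C$, and outside $C$ it is a local isomorphism to the smooth part of $X'$. Choose a relatively compact neighbourhood of $C$ and a small ball $B$ around $0$ which misses the image of its boundary. Let $N$ be the preimage of $B$ in this neighbourhood. Then $\varphi:N\to X'\cap B$ is proper. Therefore
\[ \varphi:N\setminus C\to (X'\cap B)\setminus\{0\} \]
is a proper local isomorphism to a connected space, hence a covering. It is injective on the dense open subset $(N\setminus C)\cap\CC^2$, so it is an isomorphism.

Thus $(X',0)$ is an ICIS, in particular normal, and $N$ is its minimal resolution. By Proposition~\ref{prop:Dol} its cycle is $\Dol(X)$. By Lemma~\ref{lem:model} and tautness, it is isomorphic to \eqref{eq:model} if and only if $(\gamma_1,\gamma_3,\gamma_2,\gamma_4)^\vee=\Dol(X)$.
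\end{proof}

\begin{lemma} \label{lem:variant}
For $J'_{2,-1}$, $K'_{1,-1}$ and $K^\flat_{1,-1}$, the germs $(X'',0)$ and $(X',0)$ are isomorphic.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:blow}. In the chart $(\tau,\tau y,\tau z,\tau w)$, the blow-up of $X''$ is given by $y=w^2+z^2$ and $g+\tau s=0$, where
\[
\begin{array}{lll}
J'_{2,-1}: & g=z^2-zw+w(w^2+z^2), & s=w^2-z,\\
K'_{1,-1}: & g=z(z-w+w^2+z^2), & s=w^2-w,\\
K^\flat_{1,-1}: & g=z(z-w+w^2+z^2), & s=z-w.
\end{array}
\]
In the first case $g=0$ is an irreducible cubic with a node at $(z,w)=(0,0)$, and $E$ is smooth at its three points with $x=0$. So $E$ is a nodal quartic. In the other two cases $E$ consists of two smooth conics, in the planes $z=0$ and $y=w-z$, which meet at $(z,w)=(0,0)$ and $(0,1)$.

At a node with $s\ne0$ the blow-up is smooth. At a node with $s=0$, we take $s$ as a coordinate and absorb the part of $g$ divisible by $s$ into $\tau$. This gives a point of type $A_{m-1}$, where $m$ is the order of $g|_{s=0}$. The restrictions $g|_{s=0}$ are $w^4+w^5$, $z^2+z^3$ (at both nodes) and $2w^3$. So the types are $A_3$; $A_1,A_1$; and $A_2,A_0$. The resulting cycles $(2,2,2,6)$, $(2,4,2,4)$ and $(2,2,4,4)$ are those of $X'$, and tautness applies.
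\end{proof}

\section{Strange duality} \label{sect:dual}

\begin{theorem}[{\cite[Theorem~5]{ET2}}] \label{thm:main}
For every virtual singularity $X$ one has
\[ \Gab(X)=\Dol(\widetilde X),\qquad \Dol(X)=\Gab(\widetilde X). \]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Gab}, it suffices to show that $\Dol(X)^\vee=\Dol(\widetilde X)$. We have
\[ \Dol(K^\flat_{1,-1})^\vee=(4,4,2,2)^\vee=(2,3,2,5)=\Dol(L_{1,-1}). \]
The other six cycles are $(6,2,2,2)$, $(4,2,4,2)$, $(3,5,2,2)$, $(3,2,3,4)$, $(3,3,4,2)$ and $(3,3,3,3)$. Each of them is its own dual.
\end{proof}

We turn to the zeta functions and abbreviate $[m]=1-t^m$. For a regular function $f$ on a variety $Y$, let
\[ \zeta(f,Y)=\prod_{p\geq0}\det\bigl(\mathrm{id}-t\psi_*\mid H_p(f^{-1}(R);\CC)\bigr)^{(-1)^p}, \]
where $\psi$ is the monodromy over a circle of large radius $R$. For an ordered pair $X=(f_1,f_2)$ of polynomials put
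\[ X^{(0)}=\CC^4,\quad X^{(j)}=\{f_1=\dots=f_j=0\},\quad \zeta_{X,j}=\zeta(f_j,X^{(j-1)}),\quad \overline\zeta_{X,j}=\zeta_{X,j}/[1]. \]
For a virtual singularity we take $(f_1,f_2)=(h_2,h_1)$ in the cases $M_{1,-1}$ and $I_{1,-1}$, where it is $h_2$ that has a singularity of type $A_1$. In the other cases we take $(f_1,f_2)=(h_1,h_2)$.

Now let $f_1,f_2$ define a weighted homogeneous complete intersection $X$ with weights $w_1,\dots,w_4$ and degrees $d_1,d_2$. Its Poincar\'e series is $P_X=[d_1][d_2]/\prod_i[w_i]$. The \emph{Saito dual} of $\overline\zeta_{X,j}=\prod_{m\mid d_j}[m]^{s_m}$ is $\overline\zeta^{\,*}_{X,j}=\prod_{m\mid d_j}[d_j/m]^{-s_m}$. For a $\CC^*$-invariant set $Y$, let $\chi_m(Y)$ be the Euler characteristic of the space of orbits in $Y\setminus\{0\}$ with isotropy order $m$, and put $\Orb_Y=\prod_m[m]^{\chi_m(Y)}$.

We use three general facts.
\begin{itemize}
\item[(Z1)] The function $\zeta(f,Y)$ is multiplicative with respect to partitions of $Y$ into locally closed subvarieties (cf.\ \cite{Gu,MT}).
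\item[(Z2)] If $Y$ is invariant and $f$ is weighted homogeneous of degree $d>0$, then
\[ \zeta(f,Y)=\prod_{m\mid d}[d/m]^{\chi_m(Y\setminus f^{-1}(0))}. \]
Indeed, the monodromy is the action of $e^{2\pi i/d}$, and it permutes cyclically the $d/m$ points in which the fibre meets an orbit of isotropy order $m$.
\item[(Z3)] Let $F\in\CC[u,v,r]$ be divisible by $uvr$, and let $\Gamma$ be the convex hull of $0$ and the exponents of $F$. Suppose that $\dim\Gamma=3$ and that each facet $\sigma$ of $\Gamma$ with $0\notin\sigma$ is a triangle whose only lattice points are its vertices. Then $\zeta(F,(\CC^*)^3)=\prod_\sigma[d_\sigma]$, where $d_\sigma$ is the lattice distance of such a facet from $0$. This is a special case of the Libgober--Sperber formula \cite{LS}, in the form of \cite[Theorem~3.6(i)]{MT}.
\end{itemize}

\begin{theorem}[{\cite[Theorem~7]{ET2}}] \label{thm:zeta}
Let $X$ be a virtual singularity, and let $\widetilde X_0$ be the quadrangle ICIS with which the series of $\widetilde X$ begins. Then
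\[ \overline\zeta_{X,1}\,\overline\zeta_{X,2}=P_{\widetilde X_0}\cdot\Orb_{\widetilde X_0}=\overline\zeta^{\,*}_{\widetilde X_0,1}\,\overline\zeta^{\,*}_{\widetilde X_0,2}. \]
\end{theorem}

\begin{proof}
The second equality is a general formula of Ebeling and S.~M.~Gusein-Zade \cite{EG}. It follows from (Z2), which gives $\overline\zeta^{\,*}_{Y,j}=[d_j]\Orb_{Y^{(j)}}/\Orb_{Y^{(j-1)}}$ for $Y=\widetilde X_0$, together with $\Orb_{\CC^4}=\prod_i[w_i]$.

The orbit space of the quadrangle singularity $\widetilde X_0$ is $\PP^1$, and there are four exceptional orbits. Their isotropy orders $\delta_i$, the weights and the degrees are recalled from \cite[Table~1]{ET2} in Table~\ref{TabZeta}. So the first equality amounts to
\begin{equation} \label{eq:goal}
\zeta_{X,1}\,\zeta_{X,2}=[d_1][d_2]\prod_{i=1}^4\frac{[\delta_i]}{[w_i]}.
\end{equation}
If $f_1=xy-w^2$, then $\zeta_{X,1}=[2]$. Otherwise $f_1$ is a quadratic form of rank four (for $M_{1,-1}$ after $y\mapsto y+z^2$), and $\zeta_{X,1}=1$.

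To find $\zeta_{X,2}$ we eliminate $y$. The polynomial $h=xh_2-(\partial h_2/\partial y)h_1$ depends only on $x,z,w$. Let $\ell=z$ for $M_{1,-1}$ and $I_{1,-1}$, and $\ell=x$ otherwise, so that $\partial f_1/\partial y=\pm\ell$. Where $\ell\neq0$, the functions $x,z,w$ are coordinates on $X^{(1)}$, and $f_2=\pm h/\ell$. This function vanishes on the $\ell$-axis. By (Z1) we are left with three kinds of strata.

(a) \emph{The torus $xzw\ne0$.} Write $xzw/\ell=\pm u^\kappa v^\lambda r^\mu$. By (P1),
\[ f_2=\pm u^\kappa v^\lambda r^\mu\,(r+u+v-uv). \]
The four exponents span a tetrahedron without further lattice points. Exactly two of its facets have the origin on the same side as the fourth vertex, namely those belonging to $v,uv,r$ and to $u,uv,r$. By (Z3) the contribution is $[\lambda+\mu+1][\kappa+\mu+1]$.

(b) \emph{The two tori on which $\ell\neq0$ and exactly one of $x,z,w$ vanishes.} On each of them $h/\ell$ is a monomial or one of the binomials in Table~\ref{TabZeta}. We apply (Z2) with coprime weights. For a monomial the orbit space is $\CC^*$, and the contribution is $1$. For a binomial of degree $d$ one point is removed from it, and the contribution is $1/[d]$.

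(c) \emph{The locus $\ell=0$.} It consists of one or two planes through the $y$-axis, and $f_2$ vanishes on this axis. Let $y,s$ be coordinates on such a plane. If $f_2$ involves $y$, it becomes $\pm ys$ after a change of $y$, and the contribution is $1$. Otherwise $f_2=\pm s^m$, and the contribution is $[m]$.

The factors different from $1$ are collected in Table~\ref{TabZeta}. In each row their product is the right-hand side of \eqref{eq:goal}.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|cc|cc||c|c|}
\hline
$X$ & $\zeta_{X,1}$ & (a) & \multicolumn{2}{c|}{(b)} & \multicolumn{2}{c||}{(c)} & $w_i;d_j$ & $\delta_i$\\
\hline
$J'_{2,-1}$ & $[2]$ & $[8][10]$ & $z^2-x^2z,\ xw^2+w^3/x$ & $1/([4][5])$ & $z^2$ & $[2]$ & $2,6,5,4;8,10$ & $2,2,2,6$\\
$K'_{1,-1}$ & $[2]$ & $[6][8]$ & $xw^2-x^2w$ & $1/[3]$ & & & $2,4,4,3;6,8$ & $2,2,4,4$\\
$K^\flat_{1,-1}$ & $[2]$ & $[7][8]$ & $z^2+x^2z$ & $1/[4]$ & & & $2,5,4,3;7,8$ & $2,2,3,5$\\
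$L_{1,-1}$ & & $[6][8]$ & $xw^2-x^2w$ & $1/[3]$ & $z^2$ & $[2]$ & $2,4,4,3;6,8$ & $2,2,4,4$\\
$L^\sharp_{1,-1}$ & & $[7][8]$ & $z^2+x^2z$ & $1/[4]$ & $z^2$ & $[2]$ & $2,5,4,3;7,8$ & $2,2,3,5$\\
$M_{1,-1}$ & & $[7][6]$ & & & & & $2,4,3,3;6,7$ & $2,3,3,4$\\
$M^\sharp_{1,-1}$ & & $[6][7]$ & & & & & $2,4,3,3;6,7$ & $2,3,3,4$\\
$I_{1,-1}$ & & $[6][6]$ & $x^2+xz$ & $1/[2]$ & $-w^3$ & $[3]$ & $3,3,3,2;6,6$ & $3,3,3,3$\\
\hline
\end{tabular}
\medskip
\caption{Factors of $\zeta_{X,1}\zeta_{X,2}$ (left) and invariants of $\widetilde X_0$ (right)} \label{TabZeta}
\end{table}

\begin{remark} \label{rem:conv}
Our choice of $(f_1,f_2)$ gives exactly the eight polynomials of \cite[Table~11]{ET2}. Two other readings of the statement do not. First, with the order $(h_1,h_2)$ the computation above gives $\zeta_{X,1}\zeta_{X,2}=[6]^2$ for $M_{1,-1}$ and $[3][5][6]/[2]$ for $I_{1,-1}$. Second, the quadric $xy-w^2-z^2$, which may be used for the germ at the origin by Lemma~\ref{lem:variant}, cannot be used globally. For $K^\flat_{1,-1}$, the pair $(xy-w^2-z^2,\,h_2-z^2)$ is an ICIS with weights $2,4,3,3$ and degrees $6,7$, and $z^2$ has degree $6$. The monodromy at infinity of $h_2$ on this quadric therefore has only seventh roots of unity as eigenvalues, whereas \eqref{eq:goal} requires primitive eighth roots. Theorem~\ref{thm:main} does not depend on these choices.
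\end{remark}

\end{document}
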